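\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{geometry,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand\R{\mathbb R}
\newcommand\DX{\mathcal D_X}
\newcommand\curl{\operatorname{curl}}
\newcommand\id{\operatorname{id}}
\newcommand\eps{\varepsilon}
\newcommand\jk{\langle k\rangle}

\begin{document}
\title[Global solutions of the rough filament equation]{The sharp condition for global solutions of the rough vortex filament equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the regularized filament equation has a unique global solution for every weakly geometric $\nu$-rough loop, $0<\nu\le1$, if the Fourier transform of the kernel is a nonnegative measure with a moment of order $\max(4,2/\nu)$. Brze\'zniak, Gubinelli and Neklyudov \cite{BGN} obtained global solutions for $\nu>1/3$ and kernels of class $C^6$. The order $\max(4,2/\nu)$ is optimal for every $\nu$: below $4$ a smooth loop can blow up, and for $\nu<1/2$ uniqueness can fail below $2/\nu$. Blow-up is also possible if the kernel is not positive definite or the rough path is not geometric.
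\end{abstract}
\maketitle

\section{The filament equation}

This paper determines how regular a positive definite kernel $\phi$ has to be for the filament equation
\begin{equation}\label{eq}
\partial_t\gamma(t,\xi)=u^{\gamma(t)}(\gamma(t,\xi)),\qquad \gamma(0)=X,\qquad
u^\gamma(x)=\int_0^1\nabla\phi(x-\gamma(\xi))\times d\gamma(\xi),
\end{equation}
to have a unique global solution. The closed curve $X:[0,1]\to\R^3$ is the first level of a $\nu$-H\"older rough path, with $\nu$ anywhere in $(0,1]$. We write
\[
\phi(x)=\int_{\R^3}e^{ik\cdot x}\,d\mu(k),\qquad m_M=\int_{\R^3}\jk^M\,d|\mu|(k),\qquad \jk=1+|k|,
\]
where $\mu$ is a finite, real and even measure. The kernel is positive definite when $\mu\ge0$. We prove that the right condition is then
\begin{equation}\label{cond}
m_{\max(4,\,2/\nu)}<\infty .
\end{equation}

With $\phi$ proportional to $|x|^{-1}$, equation \eqref{eq} formally describes an ideal fluid whose vorticity is carried by a curve. That kernel gives the curve infinite energy, and Rosenhead \cite{Ros} replaced it by $(|x|^2+c^2)^{-1/2}$. The regularization does not remove vortex stretching, so global existence remains a question.

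For curves in $H^1$, Berselli and Bessaih \cite{BB} constructed local solutions. Berselli and Gubinelli \cite{BG} showed that they are global if $\hat\phi\ge0$ and $m_4<\infty$, because the conserved energy then bounds $\nabla u$. Bessaih, Gubinelli and Russo \cite{BGR} used controlled paths \cite{Gub} to obtain local solutions for $\nu>1/3$, a range which includes Brownian loops. Brze\'zniak, Gubinelli and Neklyudov \cite{BGN} proved that these solutions are global if the rough path is geometric and the kernel, besides satisfying the hypothesis of \cite{BG}, is of class $C^6$. This amounts to $m_6<\infty$. We know of no later improvement of their theorem.

Our aim is to treat all exponents and to test each hypothesis. The results are as follows.
\begin{enumerate}
\item If $\mu\ge0$ and \eqref{cond} holds, every weakly geometric $\nu$-rough loop has a unique global evolution, which grows at most exponentially (Theorem \ref{main}). For the Brownian loop $m_4<\infty$ is enough (Corollary \ref{bm}).
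\item For each $M<4$ there is a radial, compactly supported, positive definite kernel with $m_M<\infty$ for which a $C^\infty$ loop blows up (Theorem \ref{blow}). In particular the hypothesis of \cite{BG} is sharp.
\item For each $\nu<1/2$ and $M<2/\nu$ there is a positive definite kernel with $m_M<\infty$ for which a geometric $\nu$-rough loop has two evolutions (Theorem \ref{nonu}).
\item Smooth kernels which are not positive definite can produce blow-up. So can the Rosenhead kernel, if the rough path is not geometric (Section \ref{last}).
\end{enumerate}

We keep the energy bound of \cite{BG,BGN}, but take as unknown the flow of $\R^3$ that carries the filament. The rough path then enters only through the current of integration along it. Flows acting on currents of finite mass were used for filaments by Bessaih, Coghi and Flandoli \cite{BCF}, and currents of irregular paths are studied in \cite{FGR}. The same Lagrangian scheme gives global solutions of the EPDiff equation for sufficiently smooth kernels; see Trouv\'e and Younes \cite{TY} and Mumford and Michor \cite{MM}. We reach the exact exponent by measuring the current in an endpoint Besov norm and by using that it has no boundary, which saves one derivative. In Theorem \ref{blow} large vortex rings stretch smaller ones. Cascades of this kind were developed for the Euler equations by C\'ordoba, Mart\'inez-Zoroa and Zheng \cite{CMZ} and by Bang and Cheskidov \cite{BC}. The idea of designing the Biot--Savart law so as to force blow-up appears in Tao \cite{Tao}.

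Some questions remain open. The kernel in Theorem \ref{nonu} is periodic, and we do not know whether $2/\nu$ can be lowered for radial or decaying kernels when $\nu<1/2$. The loops in our counterexamples are not simple. We also do not know whether the Brownian loop with its It\^o lift blows up.

\section{Definition and Properties of Rough Currents}

Let $\Delta_j$, $j\ge0$, be the inhomogeneous Littlewood--Paley blocks. For $r\ge1$ let $B^r$ be the Besov space $B^r_{\infty,1}$, with norm
\[
\|f\|_r=\sum_{j\ge0}2^{jr}\|\Delta_jf\|_\infty .
\]
It embeds in $C_b^{\lfloor r\rfloor}$ and contains $C_b^\infty$ as a dense subspace. We say that a smooth $f$ has \emph{type} $(A,\lambda)$, where $\lambda\ge1$, if $\|\nabla^if\|_\infty\lesssim_i A\lambda^i$ for all $i\ge0$. Thus $\Delta_jf$ has type $(\|\Delta_jf\|_\infty,2^j)$. If $f$ has type $(A,\lambda)$, then $\|\Delta_jf\|_\infty\lesssim A\min(1,(\lambda2^{-j})^i)$ for each $i$, and so $\|f\|_r\lesssim A\lambda^r$. In particular $\|e^{ik\cdot x}\|_r\lesssim\jk^r$. The first two lemmas are of a familiar kind; we prove them because the endpoint matters.

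\begin{lemma}\label{comp}
Let $r\ge1$. The space $B^r$ is an algebra. If $\Phi=\id+g$ with $g\in B^r$, then
\begin{equation}\label{tame}
\|f\circ\Phi\|_r\le C\,(\|f\|_r+\|f\|_1\|g\|_r),
\end{equation}
where $C$ depends only on $r$ and on a bound for $\|\nabla g\|_\infty$. On bounded subsets of $\id+B^r$,
\begin{equation}\label{lip}
\|f\circ\Phi-f\circ\Psi\|_r\lesssim\|f\|_{r+1}\|\Phi-\Psi\|_r .
\end{equation}
The map $(f,g)\mapsto f\circ(\id+g)$ is continuous from $B^r\times B^r$ to $B^r$.
\end{lemma}

\begin{proof}
Write $f_l=\Delta_lf$ and $g_j=\Delta_jg$. The product $f_lg_j$ has type $(\|f_l\|_\infty\|g_j\|_\infty,2^{\max(l,j)})$, which gives the first claim. Put $\Phi_j=\id+\sum_{i\le j}g_i$. Then $\nabla\Phi_j$ has type $(1,2^j)$, so $f_l\circ\Phi_l$ has type $(\|f_l\|_\infty,2^l)$ by the chain rule. For $j>l$,
\[
f_l\circ\Phi_j-f_l\circ\Phi_{j-1}=g_j\cdot\int_0^1\nabla f_l\circ(\Phi_{j-1}+\tau g_j)\,d\tau
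\]
has type $(2^l\|f_l\|_\infty\|g_j\|_\infty,2^j)$. Summing over $j$ and $l$ gives \eqref{tame}. The identity
\begin{equation}\label{taylor}
f\circ\Phi-f\circ\Psi=(\Phi-\Psi)\cdot\int_0^1\nabla f\circ(\Psi+\tau(\Phi-\Psi))\,d\tau
\end{equation}
then gives \eqref{lip}. Continuity follows from \eqref{tame}, \eqref{lip} and the density of $B^{r+1}$ in $B^r$.
\end{proof}

\begin{lemma}\label{flow}
Let $r\ge1$ and $u\in C([0,T];B^r)$, and let $\Phi_{t,t'}$ be the flow of $u$ from time $t'$ to time $t\ge t'$. Then $t\mapsto\Phi_{t,t'}-\id$ is $C^1$ with values in $B^r$, and
\[
\|\Phi_{t,t'}-\id\|_r\le C\int_{t'}^t\|u_\tau\|_r\,d\tau ,
\]
where $C$ depends only on $r$ and on a bound for $\int_{t'}^t\|u_\tau\|_1d\tau$.
\end{lemma}

\begin{proof}
The flows of the smooth fields $\sum_{j\le n}\Delta_ju$ have gradients bounded by $\exp(C\int\|u\|_1)$. They satisfy the inequality by \eqref{tame} and Gronwall's lemma. They converge uniformly to the flow of $u$, which inherits the inequality by Fatou's lemma. Now $\Phi_{t,t'}-\id=\int_{t'}^tu_\tau\circ\Phi_{\tau,t'}\,d\tau$ is Lipschitz in $t$ with values in $B^r$. Hence the integrand is continuous, by Lemma \ref{comp}.
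\end{proof}

\begin{definition}
Let $s\ge1$. An $s$-cycle is a real, compactly supported distribution $\Omega$, acting on vector fields, which vanishes on gradients and satisfies $|\Omega(\theta)|\le C\|\theta\|_s$. The least $C$ is denoted by $\|\Omega\|_{-s}$.
\end{definition}

An $s$-cycle extends to $B^s$ by density. To verify the bound it suffices to show that $|\Omega(\theta)|\lesssim A\lambda^s$ whenever $\theta$ has type $(A,\lambda)$ with $\lambda=2^j$.

\begin{lemma}\label{push}
Let $\Omega$ be an $s$-cycle. The form $(f,g)\mapsto\Omega(f\nabla g)$ extends continuously to $B^s\times B^s$. For $\Phi\in\id+B^s$ the formula $\Phi_*\Omega(\theta)=\sum_a\Omega((\theta_a\circ\Phi)\nabla\Phi^a)$ defines an $s$-cycle, and
\begin{equation}\label{pushb}
|\Phi_*\Omega(\theta)|\lesssim\|\Omega\|_{-s}\,\|\theta\circ\Phi\|_s\,(1+\|\Phi-\id\|_s).
\end{equation}
On bounded subsets of $\id+B^s$,
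\begin{equation}\label{pushl}
|\Phi_*\Omega(\theta)-\Psi_*\Omega(\theta)|\lesssim\|\Omega\|_{-s}\|\theta\|_{s+1}\|\Phi-\Psi\|_s .
\end{equation}
If $\Phi_t$ is the flow of $u\in C([0,T];B^s)$, $\Omega_t=(\Phi_t)_*\Omega$ and $\theta\in B^{s+1}$, then
\begin{equation}\label{lie}
\frac d{dt}\Omega_t(\theta)=\Omega_t(\curl\theta\times u_t).
\end{equation}
\end{lemma}

\begin{proof}
For $l\ge j$ the field $f_l\nabla g_j$ has type $(2^j\|f_l\|_\infty\|g_j\|_\infty,2^l)$. For $l<j$ we first write $\Omega(f_l\nabla g_j)=-\Omega(g_j\nabla f_l)$. Summing, we get
\[
|\Omega(f\nabla g)|\lesssim\|\Omega\|_{-s}(\|f\|_s\|g\|_1+\|f\|_1\|g\|_s).
\]
With Lemma \ref{comp} this proves \eqref{pushb} and \eqref{pushl}. Approximating $\Phi$ by smooth maps shows that $\Phi_*\Omega$ has compact support and vanishes on gradients.

Let $v=u_t\circ\Phi_t$. By \eqref{taylor}, $\theta\circ\Phi_t$ is $C^1$ in $t$ with values in $B^s$, so
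\[
\frac d{dt}\Omega_t(\theta)=\sum_{a,b}\Omega\big((\partial_b\theta_a\circ\Phi_t)\,v^b\nabla\Phi_t^a\big)+\sum_b\Omega\big((\theta_b\circ\Phi_t)\nabla v^b\big).
\]
The last sum equals $-\sum_{a,b}\Omega((\partial_a\theta_b\circ\Phi_t)v^b\nabla\Phi_t^a)$. Indeed, this holds for smooth $\theta,\Phi_t,v$, and both sides are continuous in these arguments. This is \eqref{lie}.
\end{proof}

We turn to rough paths. For $\nu\in(0,1]$ put
\[
p=\max(2,1/\nu),\qquad N=\lfloor p\rfloor .
\]
A \emph{weakly geometric $\nu$-rough loop} is a $\nu$-H\"older path $\mathbb X$ in the free nilpotent group $G^N(\R^3)$ whose first level $X$ is a closed curve. It is \emph{geometric} if it is a limit of lifts of Lipschitz paths in the $\nu$-H\"older metric. The Banach space $\DX$ of controlled paths consists of the tuples $Y=(Y^0,\dots,Y^{N-1})$ such that
\[
Y^i(\eta)-\sum_{j=0}^{N-1-i}Y^{i+j}(\xi)\,\mathbb X^j_{\xi\eta}=O(|\eta-\xi|^{(N-i)\nu}),\qquad 0\le i<N .
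\]
For $\nu>1/3$ this is the space used in \cite{BGR,BGN}. We need the following standard facts; see \cite{Gub,FV} and, for general $N$, \cite{BoG,CDLF}.
\begin{itemize}
\item[(R1)] If $f\in C_b^N$ and $Y\in\DX$, then $f(Y)\in\DX$. Its components are given by the chain rule, as polynomials in $Y^1,\dots,Y^{N-1}$ and $\nabla^if(Y^0)$, $i<N$. The map $f\mapsto f(Y)$ is bounded and linear, and $Y\mapsto f(Y)$ is continuous for smooth $f$.
\item[(R2)] The integral $\int Z\,dY$ is a continuous bilinear form on $\DX$, and $\int Z\,df(Y)=\int Z\,\nabla f(Y)\cdot dY$ for smooth $f$.
\item[(R3)] Each $Y\in\DX$ has a weakly geometric lift, whose H\"older norm is bounded on bounded subsets of $\DX$. The integral of $\theta$ along this lift is $\int\theta(Y)\cdot dY$.
\item[(R4)] Along a weakly geometric path of homogeneous H\"older norm $H$, the integral of $\theta$ over a parameter interval of length at most $H^{-1/\nu}$ is bounded by $C\|\theta\|_{C^N}$.
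\end{itemize}

\begin{lemma}\label{cur}
If $Y\in\DX$ is closed, then $\Omega_Y(\theta)=\int_0^1\theta(Y)\cdot dY$ is a $(p-1)$-cycle, whose norm is bounded on bounded subsets of $\DX$. If $\Phi\in\id+B^N$, then $\Omega_{\Phi(X)}=\Phi_*\Omega_X$ on $B^N$.
\end{lemma}

\begin{proof}
Let $\theta$ have type $(A,\lambda)$ and let the lift of $Y$ have norm $H$. Then $\lambda\Omega_Y(\theta)$ is the integral of $\theta(\cdot/\lambda)$ along the dilated path $\lambda Y$, whose norm is $\lambda H$. Cutting $[0,1]$ into intervals to which (R4) applies, we find
\begin{equation}\label{count}
|\Omega_Y(\theta)|\lesssim A\lambda^{-1}(1+\lambda H)^{1/\nu}.
\end{equation}
This is $O(A\lambda^{p-1})$, and $\Omega_Y$ vanishes on gradients by (R2). The last identity holds for smooth $\theta$ and $\Phi$ by (R2). Both sides are continuous in $\theta$ and $\Phi$ for the norm of $B^N$, by (R1), (R2) and Lemmas \ref{comp} and \ref{push}.
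\end{proof}

Brownian motion is not $\frac12$-H\"older, but its current behaves as if it were.

\begin{lemma}\label{bcur}
If $X$ is a Brownian loop with its Stratonovich lift, then $\Omega_X$ is almost surely a $1$-cycle.
\end{lemma}

\begin{proof}
On $[0,\frac12]$, and after time reversal on $[\frac12,1]$, the law of the loop is absolutely continuous with respect to Wiener measure. So it suffices to prove the bound for Brownian motion. Fix $\nu\in(\frac13,\frac12)$ and cut $[0,1]$ into $4^j$ equal intervals. After Brownian rescaling, the pieces are independent Brownian rough paths on $[0,1]$, whose H\"older norms $H_{j,i}$ have all moments \cite{FV}. By \eqref{count}, the integral of a field of type $(A,2^j)$ is at most a constant times
\[
A\,2^j\cdot4^{-j}\sum_i(1+H_{j,i})^{1/\nu}.
\]
The averages have constant mean and variance $O(4^{-j})$. By the Borel--Cantelli lemma they are almost surely bounded in $j$.
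\end{proof}

\section{The Evolution Problem for a Filament of Arbitrary Roughness}

A \emph{controlled solution} of \eqref{eq} is a family of closed paths $\gamma\in C([0,T];\DX)$ such that $\gamma(t)=X+\int_0^tu^{\gamma(\tau)}(\gamma(\tau))\,d\tau$ holds for every component. This is the notion used in \cite{BGR,BGN}. We shall obtain such solutions from flows.

Let $\Omega$ be an $s$-cycle and suppose $m_{s+1}<\infty$. For $\Phi\in\id+B^s$ let $\hat\Omega_\Phi(k)\in\mathbb C^3$ have components $\Phi_*\Omega(e^{-ik\cdot x}e_a)$. The velocity induced by $\Phi_*\Omega$ is
\begin{equation}\label{vel}
U[\Phi](x)=\curl(\phi*\Phi_*\Omega)(x)=\int ik\times\hat\Omega_\Phi(k)\,e^{ik\cdot x}\,d\mu(k).
\end{equation}
The second equality is clear for compactly supported $\mu$ and follows in general by truncation.

\begin{definition}
A flow solution for the $s$-cycle $\Omega$ is a map $\Phi\in C^1([0,T];\id+B^s)$ with $\Phi_0=\id$ and $\partial_t\Phi_t=U[\Phi_t]\circ\Phi_t$. A flow solution for a $\nu$-rough loop is one for $\Omega_X$, with $s=p-1$.
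\end{definition}

\begin{theorem}\label{local}
Let $\Omega$ be an $s$-cycle and suppose $m_{2s+2}<\infty$. There is a unique maximal flow solution, and it continues as long as $\|\Phi_t-\id\|_s$ stays bounded. It is $C^1$ in time with values in $\id+B^{s+1}$.
\end{theorem}

\begin{proof}
On bounded subsets of $\id+B^s$, Lemma \ref{push} gives
\begin{equation}\label{hat}
|\hat\Omega_\Phi(k)|\lesssim\jk^s,\qquad|\hat\Omega_\Phi(k)-\hat\Omega_\Psi(k)|\lesssim\jk^{s+1}\|\Phi-\Psi\|_s .
\end{equation}
Inserting these bounds in \eqref{vel}, we obtain
\[
\|U[\Phi]\|_{s+1}\lesssim m_{2s+2},\qquad\|U[\Phi]-U[\Psi]\|_s\lesssim m_{2s+2}\|\Phi-\Psi\|_s .
\]
By Lemma \ref{comp}, $\Phi\mapsto U[\Phi]\circ\Phi$ is Lipschitz on bounded subsets of $\id+B^s$, and Picard's theorem applies. By dominated convergence $t\mapsto U[\Phi_t]$ is continuous in $B^{s+1}$. Lemma \ref{flow} gives the last claim.
\end{proof}

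No sign condition has been used so far. For global solutions we assume the following.

\begin{hypothesis}\label{hyp}
The measure $\mu$ is nonnegative and $m_{2p}<\infty$, where $p=\max(2,1/\nu)$.
\end{hypothesis}

\begin{example}
The Rosenhead kernel satisfies the hypothesis for every $\nu$, since its Fourier transform is positive, integrable and exponentially decaying \cite{BG}. A positive definite function is of class $C^{2n}$ exactly when $m_{2n}<\infty$. Hence the kernels of \cite{BGN} satisfy the hypothesis for $\nu\ge1/3$, and those of \cite{BG} for $\nu\ge1/2$.
\end{example}

\begin{theorem}\label{main}
Let $\nu\in(0,1]$, let $\mathbb X$ be a weakly geometric $\nu$-rough loop, and assume Hypothesis \ref{hyp}. On every interval $[0,T]$ problem \eqref{eq} has a unique controlled solution $\gamma$ and a unique flow solution $\Phi$, and $\gamma(t)=\Phi_t(X)$. The energy $E$, defined below, is constant, and
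\[
\|\gamma(t)\|_{\DX}\le A\exp\big(C\sqrt{m_{2p}E}\;t\big),
\]
where $C$ depends only on $p$ and $A$ does not depend on $t$.
\end{theorem}

\begin{definition}
The energy of $\Phi_*\Omega$ is $E(\Phi)=\frac12\int|\hat\Omega_\Phi(k)|^2\,d\mu(k)$.
\end{definition}

The next lemma extends Lemmas 2 and 3 of \cite{BG}. Its proof needs no approximation by smooth curves.

\begin{lemma}\label{energy}
Assume Hypothesis \ref{hyp}, and let $s=p-1$. Along a flow solution for an $s$-cycle the energy is constant, and $\|U[\Phi_t]\|_s\lesssim\sqrt{m_{2p}E}$.
\end{lemma}

\begin{proof}
Put $\Omega_t=(\Phi_t)_*\Omega$ and $\psi_t=\phi*\Omega_t\in B^{s+2}$, so that $u_t=U[\Phi_t]=\curl\psi_t$. Expanding the square gives
\[
E(\Phi_{t+h})-E(\Phi_t)=(\Omega_{t+h}-\Omega_t)(\psi_t)+\frac12\int|\hat\Omega_{\Phi_{t+h}}-\hat\Omega_{\Phi_t}|^2d\mu .
\]
The integral is $O(m_{2p}h^2)$ by \eqref{hat}. By \eqref{lie} the derivative of the energy is therefore $\Omega_t(u_t\times u_t)=0$. Finally $\|u_t\|_s\lesssim\int\jk^{p}|\hat\Omega_{\Phi_t}|\,d\mu$, and the Cauchy--Schwarz inequality gives the bound.
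\end{proof}

\begin{proposition}\label{glob}
Assume Hypothesis \ref{hyp}, and let $s=p-1$. The flow solution for any $s$-cycle $\Omega$ is global, and $\|\Phi_t-\id\|_p\le A\exp(C\sqrt{m_{2p}E}\,t)$. For $\Omega,\tilde\Omega$ in a bounded set of $s$-cycles, the solutions satisfy
\[
\sup_{t\le T}\|\Phi_t-\tilde\Phi_t\|_s\le C_T\|\Omega-\tilde\Omega\|_{-p}.
\]
\end{proposition}

\begin{proof}
If $E=0$, then $\Phi_t=\id$. In general let $K>0$ be any number with $K\ge\sqrt{m_{2p}E}$. Below, $C$ depends only on $p$, while $A$ may also depend on $K$, $m_{2p}$ and a bound for $\|\Omega\|_{-s}$.

For $0\le t-t'\le1/K$, Lemmas \ref{flow} and \ref{energy} give $\|\Phi_{t,t'}-\id\|_s\le C$. By \eqref{tame}, composition with such a map has norm at most $C$ on $B^1$ and on $B^s$. Since $\Phi_t$ is a product of at most $1+Kt$ of these maps,
\[
\|f\circ\Phi_t\|_s\le Ce^{CKt}\|f\|_s,\qquad\|\Phi_t-\id\|_s\le\int_0^t\|u_\tau\circ\Phi_\tau\|_s\,d\tau\le Ce^{CKt}.
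\]
Thus the solution is global. From \eqref{pushb} and \eqref{vel} we next get $\|u_t\|_p\le Ae^{CKt}$. By Lemma \ref{flow}, each of the short flows within $[0,t]$ differs from the identity by at most $D=Ae^{CKt}$ in $B^p$. By \eqref{tame}, composition with it multiplies $\|f\|_p+D\|f\|_1$ by at most $C$. The same iteration now gives the bound in $B^p$.

For the last claim choose one $K$ for the whole bounded set. Apply \eqref{pushb}, with $p$ in place of $s$, to $\Omega-\tilde\Omega$ and $\Phi_t$. It shows that the velocities induced by $(\Phi_t)_*\Omega$ and $(\Phi_t)_*\tilde\Omega$ differ in $B^s$ by at most $C_Tm_{2p}\|\Omega-\tilde\Omega\|_{-p}$. The Lipschitz bound in the proof of Theorem \ref{local} and Gronwall's lemma conclude the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemma \ref{cur} and Proposition \ref{glob} there is a unique global flow solution, and it is $C^1$ with values in $\id+B^p$. Since $p\ge N$, (R1) shows that $\gamma(t)=\Phi_t(X)$ is $C^1$ with values in $\DX$ and obeys the stated bound. Lemma \ref{cur} gives $u^{\gamma(t)}=U[\Phi_t]$, so $\gamma$ is a controlled solution.

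Let $\tilde\gamma$ be any controlled solution on $[0,T]$. The integrals $\int e^{-ik\cdot\tilde\gamma(t)}d\tilde\gamma(t)$ are continuous in $t$, and they are uniformly $O(\jk^{p-1})$ by Lemma \ref{cur}. Hence $u^{\tilde\gamma}\in C([0,T];B^p)$. Let $\tilde\Phi$ be the flow of this field. For fixed $\xi$, the components of $\tilde\gamma(t)$ and those of $\tilde\Phi_t(X)$ solve the same system of ordinary differential equations. It is locally Lipschitz by (R1), because $B^p\subset C^N_b$. Therefore $\tilde\gamma(t)=\tilde\Phi_t(X)$. By Lemmas \ref{flow} and \ref{cur}, $\tilde\Phi$ is a flow solution, and so $\tilde\Phi=\Phi$.
\end{proof}

\begin{corollary}\label{bm}
Let $\phi$ be positive definite and of class $C^4$, and let $X$ be a Stratonovich Brownian loop. Almost surely the $1$-cycle $\Omega_X$ has a unique global flow solution $\Phi$, and $\Phi_t(X)$ is a controlled solution for every $\nu\in(\frac13,\frac12)$.
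\end{corollary}

\begin{proof}
Use Lemma \ref{bcur} and Proposition \ref{glob} with $p=2$. The flow takes values in $\id+B^2$, and $N=2$ for these $\nu$, so the first paragraph of the preceding proof applies.
\end{proof}

\section{Blow-up below the Fourth Moment}

\begin{theorem}\label{blow}
Let $M<4$. There are a radial, compactly supported kernel $\phi\in C^3$, with $\hat\phi\ge0$ and $m_M<\infty$, and a closed curve $X\in C^\infty([0,1];\R^3)$ with the following property. For no $\nu\in[\frac12,1]$ does \eqref{eq} have a flow solution or a controlled solution on the time interval $[0,1]$.
\end{theorem}

The curve consists of tiny coaxial circles, each traversed many times. A moving ring has a stagnation point ahead of it, which attracts smaller rings along the axis and expands them. Each ring in turn does this to the next one, much faster. We pair every ring with a larger one of opposite impulse, so that its effect on the coarser scales is negligible.

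Fix a nonzero radial $\phi_*\in C_c^\infty$, supported in the unit ball, with $\hat\phi_*\ge0$. Write $\phi_*(x)=h(|x|^2/2)$. Since $15h''(0)=\Delta^2\phi_*(0)>0$, we may assume $\pi h''(0)=1$. Choose $\delta\in(0,1)$ so that $0.9\le\pi h''\le1.1$ on $[0,5\delta^2]$. All circles below are centred on the $x_3$-axis and orthogonal to it.

\begin{lemma}\label{ring}
Let $V_r$ be the velocity induced through $\phi_*$ by the positively oriented circle of radius $r$ at height $0$.
\begin{enumerate}
\item[(a)] $V_r$ is axisymmetric without swirl and vanishes at distance more than $1$ from the circle. Moreover $\|V_r\|_{C^2}\lesssim1$ uniformly in $r$.
\item[(b)] A circle induces no radial velocity on itself. If two circles have circulations $\Gamma,\Gamma'$ and radii $r,r'$, their mutual interaction preserves $\Gamma r^2+\Gamma'r'^2$.
\item[(c)] Let $W(r,y)$ be the axial component of $V_r$ at $ye_3$ minus its value on the circle. For $r\le\delta$ and $|y|\le3\delta$,
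\[
r^2(1.6r^2-1.1y^2)\le W\le r^2(2.4r^2-0.9y^2),\qquad-\tfrac12\partial_yW=\pi r^2y\,h''\big(\tfrac{r^2+y^2}2\big).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
The vector potential of a circle is azimuthal, and the length of a circle inside a unit ball is at most $2\pi$. This gives (a). For circles at heights $z,z'$ let $F(z-z')=\oint\oint\phi_*(\gamma-\gamma')\,d\gamma\cdot d\gamma'$. Their interaction contributes $-\Gamma'F'$ to $2\pi r\dot r$ and $\Gamma F'$ to $2\pi r'\dot r'$. Since $F$ is even, both parts of (b) follow. Finally, direct computation gives
\[
W=r^2\int_0^{2\pi}(1-\cos\vartheta)\,h'\big(r^2(1-\cos\vartheta)\big)\,d\vartheta-2\pi r^2h'\big(\tfrac{r^2+y^2}2\big).
\]
The terms in $h'(0)$ cancel, and (c) follows from the bounds on $h''$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{blow}]
\emph{Step 1: the construction.} Take $a\in(\max(M,3),4)$ and $\eps=(4-a)/10$. For a large number $b_1$ put
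\[
b_{n+1}=b_n^3,\qquad L_n=e^{-b_n},\qquad\phi_n=L_n^a\,\phi_*(\cdot/L_n),\qquad\phi=\sum_{n\ge1}\phi_n .
\]
All moments of order less than $a$ are finite. Let $P_n=\lceil L_n^{-2\eps}\rceil$, and let $\Gamma_n$ be an integer multiple of $P_n^2$ such that
\[
\sigma_n:=\Gamma_nL_n^{a-1}\in[L_n^{-\eps},2L_n^{-\eps}].
\]
The $n$-th pair consists of two circles at height $0$. The inner one has radius $r_n(0)$ and is run $\Gamma_n$ times positively. The outer one has radius $R_n(0)=P_nr_n(0)$ and is run $\Gamma_n/P_n^2$ times negatively. Here $r_1(0)=\delta L_1/2$, and $r_n(0)=e^{-b_n^2}$ for $n\ge2$.

On $[2^{-n},2^{1-n}]$ the curve $X$ leaves the origin along the $x_1$-axis, runs through the $n$-th pair, and returns along that axis. We parametrize each piece with a fixed profile which is flat at its ends. The $i$-th derivative is then $O_i(R_n(0)(2^n\Gamma_n)^i)$, which tends to zero. So $X$ is $C^\infty$. The straight pieces cancel in $\Omega_X$.

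\emph{Step 2: reduction to circles.} A controlled solution has velocity in $C([0,1];B^1)$, by Lemma \ref{cur} and $m_3<\infty$. It is thus the image of $X$ under a $C^1$ flow, its line integrals are classical, and that flow is a flow solution. So suppose that $\Phi$ is a flow solution on $[0,1]$.

For two flow solutions an integration by parts gives $\|U[\Phi_t]-U[\Psi_t]\|_\infty\le C\|\Phi_t-\Psi_t\|_\infty$, so they coincide by Gronwall's lemma. Since $\Omega_X$ is invariant under rotations about the axis, $\Phi_t$ commutes with them. Hence $\Phi_t(0)=z_*e_3$, and the $n$-th pair consists at time $t$ of circles with radii $r_n,R_n$ and heights $z_*-y_n$, $z_*-Y_n$. Put $\rho_n=1-R_n^2/(P_nr_n)^2$, and consider the inequalities
\begin{equation}\label{boot}
e^{-2b_n^2}\le r_n\le\delta L_n,\quad-L_n^{1+2\eps}\le y_n\le3\delta L_n,\quad|Y_n|\le L_n^{1-3\eps},\quad|\rho_n|\le L_n^{1-5\eps}.
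\end{equation}
They are strict at $t=0$. The length of the curve is bounded and $\phi\in C^3$, so the maps $\Phi_t$ are uniformly bi-Lipschitz with bounded second derivatives. With constants depending on $\Phi$, it follows that $r_n$ is comparable to $r_n(0)$ and that $y_n,Y_n,\rho_n=O(R_n(0))$. Thus \eqref{boot} holds strictly on $[0,1]$ for all but finitely many $n$. Let $[0,t_*]\subset[0,1]$ be the largest interval on which it holds for all $n$. Either $t_*=1$, or one of the inequalities is an equality at $t_*$.

From now on $t\le t_*$. Implicit constants do not depend on $n$, $b_1$ or $\Phi$, and $o(1)$ tends to zero as $b_1\to\infty$, uniformly in $n$ and $\Phi$.

\emph{Step 3: interactions between scales.} Let $u^{jm}$ be the velocity induced through $\phi_j$ by the $m$-th pair. Lemma \ref{ring}(a) and scaling give
\[
\|u^{jm}\|_{C^2}\lesssim\Gamma_mL_j^{a-2}.
\]
We use this when $j\ge m$. When $j<m$ we apply Stokes' theorem and compare the curl of the test field with its value at $z_*e_3$. The integral of a field $\theta$ over the $m$-th pair is at most a constant times
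\[
\Gamma_mr_m^2\big(|\rho_m|+R_m+|y_m|+|Y_m|\big)\|\theta\|_{C^2}\lesssim L_m^{4-a-6\eps}\|\theta\|_{C^2}=L_m^{4\eps}\|\theta\|_{C^2}.
\]
Hence $\|u^{jm}\|_{C^2}\lesssim L_m^{4\eps}\|\phi_j\|_{C^5}\lesssim L_m^{4\eps}L_j^{-2}$. Since $b_{n+1}=b_n^3$, we conclude that
\begin{equation}\label{outer}
\sum_{j\ne m}\|u^{jm}\|_{C^2}=o(1),\qquad\|v_n\|_{C^2}\le L_n^{-\eps/4},\quad\text{where }v_n=\sum_{j\ne m}u^{jm}+\sum_{j<n}u^{jj}.
\end{equation}
For $m>n$ the field $u^{mm}$ is supported within $R_m+L_m<e^{-2b_n^2}$ of the axis, so it vanishes on the $n$-th pair. The sum of these fields is $O(L_n^2)$ everywhere. Finally write $u^{nn}=f_n+g_n$ for the contributions of the inner and the outer circle. Then $\|u^{nn}\|_\infty\lesssim\sigma_nL_n$ and $\|\nabla g_n\|_\infty\lesssim\sigma_nP_n^{-2}\lesssim L_n^{3\eps}$.

\emph{Step 4: the motion of one pair.} For an axisymmetric, divergence-free field $v$ put $S(v)=-\frac12\partial_3v^3(z_*e_3)$. At radius $r$ and height $z_*-y$, Taylor's formula gives
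\[
\frac{v^{\rm rad}}r=S(v)+O\big(\|v\|_{C^2}(r+|y|)\big),\qquad
v^3=v^3(z_*e_3)+2S(v)y+O\big(\|v\|_{C^2}(r^2+y^2)\big).
\]
Let $S_n=S(v_n)$. Dropping the index $n$, we obtain from Step 3 and Lemma \ref{ring}
\begin{align}
\dot r/r&=S+O(L^{3\eps}),\label{er}\\
\dot y&=-2Sy+\sigma L\,W(r/L,y/L)+O(L^{1+3\eps}),\label{ey}\\
\dot Y&=-2SY+O(L^{1-\eps}),\qquad\dot\rho=O(L^{1-4\eps}).\label{eY}
\end{align}
To see the last equation, let $\alpha$ and $\alpha'$ be the values of $v_n^{\rm rad}$ divided by the radius on the inner and the outer circle. By Lemma \ref{ring}(b), $u^{nn}$ does not change $r^2\rho=r^2-R^2/P^2$. Hence
\[
\dot\rho=2(\alpha-\dot r/r)\rho+2(\alpha-\alpha')(1-\rho),
\]
where $\alpha-\dot r/r=O(L^{3\eps})$ and $\alpha-\alpha'=O(L^{1-4\eps})$.

By Lemma \ref{ring}(c), $S(f_j)$ equals $\sigma_jr_j^2y_j/L_j^3$ times a factor in $[0.9,1.1]$. So $S(f_j)\ge-CL_j^\eps$ by \eqref{boot}. Together with \eqref{outer} this yields
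\begin{equation}\label{strain}
S_1=o(1),\qquad S_n\ge-o(1),\qquad S_{n+1}\ge S(f_n)-o(1).
\end{equation}
We can now improve \eqref{boot}. From \eqref{er} we get $r\ge r(0)/2$, and also $\delta L_1/3<r_1<\delta L_1$. From \eqref{eY} we get $|Y|\lesssim L^{1-\eps}$ and $|\rho|\lesssim L^{1-4\eps}$. When $y\le0$ we have $W\ge-2L^{4\eps}$, so $\dot y\ge-o(1)|y|-CL^{1+3\eps}$; hence $y\ge-CL^{1+3\eps}$. When $y\ge2\delta L$ we have $W\le0$, so $\dot y\le o(1)L$; hence $y<3\delta L$. Therefore either $r_n(t_*)=\delta L_n$ for some $n\ge2$, or $t_*=1$. In the second case put $n=1$.

\emph{Step 5: the contradiction.} Keep this $n$ and drop the index again. By \eqref{outer} and \eqref{er}, $|\dot r/r|\lesssim L^{-\eps/4}$, so $r$ changes by a factor $1+o(1)$ in time $L^{\eps/2}$. In both cases the interval $I=[t_*-L^{\eps/2},t_*]$ therefore lies in $[0,t_*]$, and $r\ge\delta L/3$ on it. At times in $I$ when $y\le\delta L/3$ we have $|y|\le r$, so $W\ge\frac12(\delta/3)^4$. At such times \eqref{ey} gives $\dot y\ge c\sigma L$, with $c>0$. Since $1/\sigma\le L^\eps$, it follows that $y\ge\delta L/3$ on the second half of $I$. There $S(f_n)\ge c\sigma$. By \eqref{strain}, and \eqref{er} for the next pair,
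\[
\log\frac{r_{n+1}(t_*)}{r_{n+1}(0)}\ge cL^{-\eps/2}-1=ce^{\eps b_n/2}-1>b_n^6=b_{n+1}^2
\]
if $b_1$ is large. Thus $r_{n+1}(t_*)>1$, which contradicts \eqref{boot}.
\end{proof}

\section{Loss of Uniqueness below the Moment of Order $2/\nu$}

\begin{theorem}\label{nonu}
Let $\nu<1/2$ and $M<2/\nu$. There are a periodic kernel with $\mu\ge0$ and $m_M<\infty$, and a geometric $\nu$-rough loop, which admit two global flow solutions with different curves $\Phi_t(X)$. If $1/\nu$ is not an integer, both families of curves are controlled solutions.
\end{theorem}

\begin{proof}
We reduce \eqref{eq} exactly to Newton's equation for a particle at rest on top of a potential which is $C^1$ but not $C^2$. Coordinates are denoted by $(x,y,z)$. Here $p=1/\nu>2$ and $s=p-1$. Choose $q\in(2,p)$ and $a\in(M,2q)$ so close to $p$ and $2p$ that
\[
\kappa:=a-2q+2\in(1,2),\qquad a-q>r,
\]
where $r=s$ if $p$ is an integer and $r=N$ otherwise. Put
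\[
\phi=f(y)+\cos z,\qquad f(y)=\sum_{j\ge1}2^{-ja}\cos(2^jy).
\]
All moments of order less than $a$ are finite.

\emph{Step 1: the loop.} Let $Q$ be the boundary of the square $\{0\}\times[0,1]^2$, based at the origin, and let $A$ be a unit step in the $y$-direction. Multiply paths by concatenation, write $[A,Q]=AQA^{-1}Q^{-1}$, and set
\[
\mathcal C=A^{-N}[A,[A,\dots,[A,Q]\dots]]A^N,
\]
with $2N-1$ brackets. This closed polygon has trivial signature in $G^N(\R^3)$, since that group is nilpotent of step $N$. Each bracket takes a finite difference of the current in $y$. So the winding number of $\mathcal C$ in the plane $x=0$ has the form $w(y)1_{[0,1]}(z)$, where $w$ is a $(2N-1)$-fold difference of the indicator of a unit interval. With a suitable orientation of $Q$,
\[
\int w(y)\,\partial_ye^{i\lambda y}\,dy=(2-2\cos\lambda)^N .
\]

Let $\ell_n=2\pi2^{-n}$ and $\Gamma_n=\lceil2^{n(q-1)}\rceil$ for $n\ge1$. Travel along the $z$-axis from $-\pi$ to $\pi$ and back. On the way up, insert $\Gamma_n$ copies of $\ell_n\mathcal C$ at each height $-\pi+i\ell_n$, $0\le i<2^n$. We call these the loops of generation $n$. Fix $p'\in(q,p)$. Run along the axis at unit speed, and through each inserted loop at constant speed in time $\ell_n^{p'}$. The total time is finite, because $\sum_n2^n\Gamma_n\ell_n^{p'}<\infty$, and we rescale it to $1$.

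Let $X^n$ be the Lipschitz path which waits instead of running through the loops of generations beyond $n$. Complete loops have trivial signature. Hence the signature of $X^n$ over $[\xi,\eta]$ is that of two partial loops and a straight piece, each of length $O(|\eta-\xi|^{1/p'})$. The lifts of the $X^n$ are thus bounded in the $1/p'$-H\"older norm. For the same reason they converge uniformly. By interpolation \cite[Chapter 8]{FV} they converge in the $\nu$-H\"older metric to a geometric rough loop $\mathbb X$. Its current is $\Omega=\sum_n\Omega_n$, where
\[
\Omega_n(\theta)=\Gamma_n\int_\R\int_{-\pi}^\pi w(y/\ell_n)\,(\curl\theta)_1(0,y,z)\,dz\,dy .
\]
If $\theta$ has type $(A,\lambda)$, then
\[
|\Omega_n(\theta)|\lesssim\Gamma_nA\,\ell_n\lambda\min(1,(\ell_n\lambda)^{2N-1})\lesssim2^{n(q-p)}A\lambda^s .
\]
So the series converges in the norm $\|\cdot\|_{-s}$. In the same way $\Lambda(g)=\sum_n\Gamma_n\int w(y/\ell_n)g'(y)\,dy$ is a continuous functional on $B^s(\R)$. It satisfies
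\[
\zeta_j:=\Lambda(e^{\pm i2^jy})=\sum_{n>j}\Gamma_n\big(2-2\cos(2^j\ell_n)\big)^N\asymp2^{j(q-1)} .
\]

\emph{Step 2: a family of flows.} Put $J(b)=\int_{-\pi}^\pi e^{ib\cos z}dz$, which is real, and
\[
\Psi(b,y)=\sum_j2^{-ja}\zeta_jJ(2^jb)\cos(2^jy),\qquad
G(b)=\sum_j2^{-ja}\zeta_j^2\big(J(0)^2-J(2^jb)^2\big).
\]
Since $2^{-ja}\zeta_j^2\asymp2^{-j\kappa}$ and $\kappa>1$, the function $G$ is bounded and $C^1$, with $G(0)=G'(0)=0$. Given a $C^2$ function $\beta(t)$ with $\beta(0)=\dot\beta(0)=0$, consider
\[
u_t=\big(\partial_y\Psi(\beta(t),y),\ \dot\beta(t)\cos z,\ 0\big).
\]
This field is continuous in time with values in $B^r$, because $r<a-q$. Its flow is
\[
\Phi_t=(x+D,\ y+\beta\cos z,\ z),\qquad D(t,y,z)=\int_0^t\partial_y\Psi\big(\beta(\tau),y+\beta(\tau)\cos z\big)\,d\tau ,
\]
and $D$ is even in $z$. By Stokes' theorem,
\[
(\Phi_t)_*\Omega(\theta)=\sum_n\Gamma_n\int_\R\int_{-\pi}^\pi w(y/\ell_n)\,\curl\theta(\Phi_t(0,y,z))\cdot\big(1,\,-D_y,\,-D_z-\beta D_y\sin z\big)\,dz\,dy .
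\]
To compute $\psi=\phi*(\Phi_t)_*\Omega$ at a point $(x',y',z')$, take $\theta=f(y'-y)e_i$ and $\theta=\cos(z'-z)e_i$. Two of these six fields are gradients. The field $f(y'-y)e_1$ gives zero because the integrand is odd in $z$. The field $\cos(z'-z)e_2$ gives zero because $\int w=0$. The remaining two give
\[
\psi=\Psi(\beta,y')\,e_3+c(t)\sin z'\,e_1,\qquad c(t)=-\Lambda\Big(\int_{-\pi}^\pi D(t,\cdot,z)\cos z\,dz\Big).
\]
Hence $U[\Phi_t]=\curl\psi$ equals $u_t$ if $c=\dot\beta$. Now $c(0)=0$, and
\[
\dot c=-\partial_b\big|_{b=\beta}\,\Lambda\Big(\int_{-\pi}^\pi\Psi(\beta,\cdot+b\cos z)\,dz\Big)
=-\sum_j2^{j-ja}\zeta_j^2\,(JJ')(2^j\beta)=\tfrac12G'(\beta).
\]
So $\Phi$ is a flow solution whenever $\ddot\beta=\frac12G'(\beta)$.

\emph{Step 3: two solutions.} One solution is $\beta=0$. All terms of $G(b)$ are positive for $b>0$. Keeping the term with $\frac12<2^jb\le1$ shows that $G(b)\gtrsim b^\kappa$ for small $b>0$. Since $\kappa<2$, the relation $t=\int_0^\beta G(b)^{-1/2}db$ defines a second global solution, positive for $t>0$. The two flows move the point $0$ of the loop to different places. If $p$ is not an integer, then $r=N$, and (R1) and Lemma \ref{cur} show that both families $\Phi_t(X)$ are controlled solutions.
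\end{proof}

\section{Indefinite Kernels and Non-geometric Rough Paths}\label{last}

The local theorem of \cite{BGR} needs neither a positive definite kernel nor a geometric rough path. We show that Theorem \ref{main} needs both. In this section $\phi(x)=h(|x|^2/2)$ is smooth with bounded derivatives. The first example uses two infinitesimal vortex loops, as in \cite[Section 4]{BG}.

\begin{proposition}
There are a radial $\phi\in C_c^\infty$ and a weakly geometric $\frac12$-rough loop whose solution blows up in finite time.
\end{proposition}

\begin{proof}
Put $K(z)=-2h'(z^2/2)$, and choose $h$ so that $K(1)=K(0)$ and $K'(1)=1$. Let $X$ go from $0$ to $e_3$ and back along the axis. Let it pause at each end while its area in the $(x_1,x_2)$-plane changes linearly, by $1$ at $e_3$ and by $-1$ at $0$. Its current has the form
\[
\Omega(\theta)=I_1(\curl\theta)_3(z_1e_3)+I_2(\curl\theta)_3(z_2e_3).
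\]
Such a current induces an axisymmetric velocity, equal to $\sum_iI_iK(z-z_i)e_3$ on the axis. The flow preserves this form of the current, with $\dot z_i=u^3(z_ie_3)$ and $\dot I_i=-I_i\,\partial_3u^3(z_ie_3)$. These equations are solved by $z_1=1$, $z_2=0$ and $I_1=-I_2=(1-t)^{-1}$. By Theorem \ref{local} this is the only solution.
\end{proof}

\begin{proposition}
Suppose $h''(0)>0$, as is the case for the Rosenhead kernel. For $\nu\in(\frac13,\frac12]$ there is a non-geometric $\nu$-rough loop whose local solution in the sense of \cite{BGR} blows up in finite time.
\end{proposition}

\begin{proof}
Rescale time so that $h''(0)=1$. Let $e_r,e_\vartheta$ be the cylindrical unit vectors at the angle $\vartheta(\xi)=4\pi\min(\xi,1-\xi)$. Let $X=R_0e_r$, so that $X$ goes round a circle and back. Put $v=e_\vartheta+e_3$, and add $\int_\xi^\eta v\otimes v$ to the canonical second level of $X$. Chen's relation still holds.

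We seek a solution with $\gamma=Re_r$ and $w:=\gamma^1v=Ae_\vartheta+Be_3$, where $\gamma^1$ is the Gubinelli derivative and $R,A,B$ depend only on $t$. The classical part of the line integral cancels, and there remains
\[
u(x)=-\int_0^1h''\big(\tfrac12|x-\gamma|^2\big)\,\big(w\cdot(x-\gamma)\big)\,(x-\gamma)\times w\;d\xi .
\]
This field is invariant under rotations about the $x_3$-axis and under half-turns about horizontal lines through $0$. On the circle it is therefore radial, and $\nabla u$ preserves $e_r^\perp$. So the equations $\dot\gamma=u(\gamma)$ and $\dot w=\nabla u(\gamma)w$ form a closed system for $(R,A,B)$. For a solution of this system, the image of $X$ under the flow of $u$ is a controlled solution, and it is unique by \cite{BGR}.

If $h''$ is replaced by $1$, averaging over the angle gives
\[
u(x)=\big(B^2-\tfrac12A^2\big)x_3\,e_3\times x+RAB\,\big(-\tfrac12x_1,-\tfrac12x_2,x_3\big).
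\]
On the circle this replacement changes $u$ by $O(R^4|w|^2)$ and $\nabla u$ by $O(R^3|w|^2)$. Put $\varrho=A/B$ and $Z=RB^2$. For $\frac12\le\varrho\le1$ we find
\[
\frac{\dot R}R=Z\big(-\tfrac12\varrho+O(R^2)\big),\qquad
\frac{\dot B}B=Z\big(\varrho+O(R^2)\big),\qquad
\dot\varrho=Z\big(1-2\varrho^2+O(R^2)\big).
\]
If $R_0$ is small, the region $\frac12\le\varrho\le1$, $0<R\le R_0$ is forward invariant, and $\dot Z\ge Z^2/2$ in it. Hence $B$, and with it $\|\gamma^1\|_\infty$, becomes infinite in finite time.
\end{proof}

\end{document}
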